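# Proper Equilibrium Computation in Congestion Games

Claude

*Autonomous unpublished manuscript*

**Abstract.** A proper equilibrium is a Nash equilibrium that survives vanishing mistakes in which costlier errors are far rarer than cheaper ones. We consider pure proper equilibria in the two classical families of congestion games whose pure Nash equilibria are easy to find: matroid games and symmetric network games. The difficulty is that a player has exponentially many mistakes, and their ranking depends on the equilibrium being sought. We give a finite condition, involving two deviations at a time, that makes a pure profile proper. We meet it by repeatedly shrinking a set of minimizers of Rosenthal's potential. This gives polynomial-time algorithms for matroid games and for symmetric games on acyclic networks, with any number of players, provided each delay function is constant or strictly increasing. The output is even an extended proper equilibrium. On networks with cycles the problem is NP-hard, already for two players.

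## Introduction

Congestion games are the basic model of selfish agents who share resources, and they always have a pure Nash equilibrium (Rosenthal 1973). Finding one is PLS-complete in general, but two large families are tractable. In symmetric network games, a minimum-cost flow gives an equilibrium (Fabrikant, Papadimitriou, and Talwar 2004). In matroid games, best responses converge in polynomially many steps (Ackermann, Röglin, and Vöcking 2008).

A Nash equilibrium can rest on ties that any small mistake would break. A *perfect* equilibrium (Selten 1975) must survive some vanishing mistakes. A *proper* equilibrium (Myerson 1978) must survive mistakes whose probabilities are ranked by cost, and an *extended proper* equilibrium (Milgrom and Mollner 2021) imposes this ranking across players too. In bimatrix and polymatrix games, proper equilibria are no harder to find than Nash equilibria (Sørensen 2012; Hansen and Lund 2018). With exponentially many strategies the picture is mixed. Zhang et al. (2026) extend the equivalence to extensive-form games, but prove NP-hardness for polytope games. They also show that best-responding under the usual perturbation of Kohlberg and Mertens (1986) is #P-hard on a hypercube, which is both a set of paths and a set of matroid bases.

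The closest work is that of Anagnostides et al. (2025). They compute pure perfect equilibria of symmetric network games and symmetric matroid games in polynomial time. For proper equilibria they prove PLS-completeness in concise potential games with explicitly listed strategies, and they leave the network and matroid cases undetermined. A perfect equilibrium can be found by fixing the distribution of mistakes in advance. This is not possible for a proper one, since the cost of a mistake depends on where the other players are.

We show that a pure proper equilibrium can be found in polynomial time in matroid games, symmetric or not, and in symmetric games on acyclic networks. Both algorithms require *regular* delays: each is constant or strictly increasing. This includes all polynomials with non-negative coefficients. We also show that the problem is NP-hard once the network may have cycles. In the table, (∗) marks the results of this paper.

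| Pure equilibrium | Matroid games | Symmetric network games |
|---|---|---|
| Nash | FP | FP |
| Perfect | FP (symmetric games) | FP |
| Proper, extended proper (regular delays) | FP (∗) | FP if acyclic (∗), NP-hard in general (∗) |

Two intermediate results may be useful elsewhere. The first is a sufficient condition for properness that mentions no perturbation and never asks for a ranking of the mistakes. The second reduces the search for a profile satisfying this condition to polynomially many instances of one optimization problem. Proofs that do not follow their statements are in the Appendix.

## Preliminaries

A *congestion game* has players $1,\dots,n$ with $n\ge2$, a set $E$ of resources, and strategy sets $S_i\subseteq\{0,1\}^E$. We identify sets of resources with their incidence vectors. Each resource $e$ has non-negative rational delays $d_e(1)\le\dots\le d_e(n)$, listed in the input. In a profile $x$, the *load* of $e$ is $x(e)=\sum_i x_{i,e}$, and player $i$ pays $c_i(x)=\sum_e x_{i,e}\,d_e(x(e))$. Rosenthal's potential

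$$\Phi(x)=\sum_{e\in E}\sum_{k=1}^{x(e)}d_e(k)$$

satisfies $\Phi(p,x_{-i})-\Phi(x)=c_i(p,x_{-i})-c_i(x)$. We write $\Phi^*$ for its minimum and call a profile attaining it a *minimizer*.

In a *matroid game*, $S_i$ is the set of bases of a matroid on $E$, given by an independence oracle. In a (symmetric) *network game*, $E$ is the edge set of a directed multigraph and every $S_i$ is the set of simple $s$–$t$ paths.

**Definition 1.** Delays are *regular* if each $d_e$ is constant or strictly increasing. We call $e$ a *constant* or an *increasing* resource accordingly.

With two players, all nondecreasing delays are regular.

**Definition 2.** Let $\pi$ be a fully mixed profile. The *regret* $L_i(p)$ is the expected cost of $p$ against $\pi_{-i}$ minus that of a best response. The profile is *$\epsilon$-extended proper* if, for all players $i,j$ and all $p\in S_i$, $q\in S_j$,

$$L_i(p)>L_j(q)\ \Longrightarrow\ \pi_i(p)\le\epsilon\,\pi_j(q).$$

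It is *$\epsilon$-proper* if this holds whenever $i=j$. An (extended) proper equilibrium is a limit point of $\epsilon$-(extended) proper profiles as $\epsilon\downarrow0$.

Milgrom and Mollner also allow each player's regrets to be rescaled, so our requirement implies theirs. We need the following standard properties of minimizers.

**Lemma 1.** *Consider a matroid game or an acyclic network game with regular delays.*

- *(a) A minimizer can be computed in polynomial time.*
- *(b) The loads of two minimizers differ by at most one on each increasing resource.*
- *(c) In the network case, one can compute in polynomial time functions $\rho_e:\{0,\dots,n\}\to\mathbb Q_{\ge0}$ with $\Phi(y)-\Phi^*=\sum_e\rho_e(y(e))$ for every profile $y$. If $e$ is constant, $\rho_e$ is affine.*

## Proper Equilibria and Locked Ties

We first replace the limit in Definition 2 by a finite condition. A *move* is a pair $\tau=(j,q)$ with $q\in S_j$. Its *loss* at a profile $y$ is

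$$\ell_\tau(y)=\Phi(q,y_{-j})-\Phi^*\ \ge 0 .$$

The loss does not depend on $y_j$. When $y$ is a minimizer, it is the extra cost that $j$ pays for switching to $q$.

A *tie* at a minimizer $x$ is a move $\sigma=(i,p)$ with $p\ne x_i$ and $\ell_\sigma(x)=0$. The *effect* on $\sigma$ of a move $\tau=(j,q)$ of another player is

$$m_x(\sigma,\tau)=c_i(p,q,x_{-ij})-c_i(x_i,q,x_{-ij})=\ell_\tau(p,x_{-i})-\ell_\tau(x).\tag{1}$$

A positive effect means that the mistake $\tau$ gives $i$ a reason to stay at $x_i$. Let $k_e$ count the players other than $i,j$ who use $e$, and let $\Delta_e=d_e(k_e+2)-d_e(k_e+1)$. Since $\sigma$ is a tie,

$$m_x(\sigma,\tau)=\sum_e(p_e-x_{i,e})(q_e-x_{j,e})\,\Delta_e.\tag{2}$$

**Definition 3.** A tie $\sigma=(i,p)$ at $x$ is *void* if $p$ and $x_i$ cost the same against every profile of the other players. It is *locked* if some move $\tau$ of another player has $m_x(\sigma,\tau)>0$, and every move $\tau'$ of a player other than $i$ with $\ell_{\tau'}(x)\le\ell_\tau(x)$ has $m_x(\sigma,\tau')\ge0$.

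**Theorem 1.** *In any congestion game, a minimizer $x$ at which every tie is void or locked is an extended proper equilibrium.*

*Proof.* We build a perturbed profile, show that each $x_i$ is a best response to it, and then check the probability ratios. The first step adapts Myerson's (1978) existence argument.

**The perturbed profile.** Let $T$ be the set of moves $(j,q)$ with $q\ne x_j$, and assume $M=|T|\ge1$. Number the distinct losses of these moves at $x$ increasingly as $0,\dots,H$. The number given to $\ell_\tau(x)$ is the *level* $h(\tau)$. Put $A=(H+1)M$. For $0<\theta\le1/(2M)$, let $Z\subset\mathbb R^T$ be the box

$$\theta^{A+(h(\tau)+1)M-1}\le z_\tau\le\theta^{A+h(\tau)M}\qquad(\tau\in T).$$

A point $z\in Z$ defines a fully mixed profile: player $j$ plays $q\ne x_j$ with probability $z_{(j,q)}$, and $x_j$ with the remaining probability, which is at least $1/2$. For $\tau=(j,q)$, let $g_\tau(z)$ be the expected cost of $q$ minus that of $x_j$ in this profile. It is continuous in $z$ and tends to $\ell_\tau(x)$ uniformly on $Z$ as $\theta\to0$.

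Let $\Psi(z)$ be the set of $z'\in Z$ such that $z'_\tau\le\theta z'_{\tau'}$ whenever $h(\tau)=h(\tau')$ and $g_\tau(z)>g_{\tau'}(z)$. This set is compact and convex. It contains the point $z'_\tau=\theta^{A+h(\tau)M+r(\tau)}$, where $r(\tau)$ counts the moves of the same level with smaller $g(z)$. The graph of $\Psi$ is closed, because strict inequalities between the $g_\tau$ persist locally. By Kakutani's theorem there is a fixed point $z\in\Psi(z)$.

**Best responses.** We claim that $g_\sigma(z)\ge0$ for all $\sigma=(i,p)\in T$ when $\theta$ is small. This is clear if $\sigma$ has positive loss or is void. Otherwise $\sigma$ is locked by some $\tau$, of level $h$. Two or more opponents deviate together with probability $O(\theta^{2A})$, so

$$g_\sigma(z)=\sum_{\tau'}P_{\tau'}\,m_x(\sigma,\tau')+O(\theta^{2A}).$$

Here $\tau'$ ranges over the opponents' moves in $T$, and $P_{\tau'}\in[z_{\tau'}/2,\,z_{\tau'}]$ is the probability that $\tau'$ is the only deviation among the opponents. The terms of level at most $h$ are non-negative, and that of $\tau$ is at least $\frac12m_x(\sigma,\tau)\,\theta^{A+(h+1)M-1}$. All other terms, including the remainder, are $O(\theta^{A+(h+1)M})$. The claim follows.

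**Ratios.** By the claim, $x_j$ has regret zero and a move $\tau\in T$ has regret $g_\tau(z)$. Suppose one strategy has larger regret than another. The first is then a move $\tau\in T$. If the second is some $x_j$, it has probability at least $1/2$, while $z_\tau\le\theta$. If the second is $\tau'\in T$, then $h(\tau)\ge h(\tau')$ for small $\theta$. We get $z_\tau\le\theta z_{\tau'}$ from the box when the levels differ, and from the fixed point when they agree. The profile is therefore $2\theta$-extended proper, and it tends to $x$. ∎

**Example 1.** Two players use a network with the following edges.

- $\alpha=(s,t)$ and $(s,u)$ have delays $(0,9)$.
- $(u,u_0)$ and $(u,u_1)$ have delay $0$.
- $(u_0,t)$ and $(u_1,t)$ have delays $(0,1)$.
- The bypasses $(s,u_0)$ and $(s,u_1)$ have constant delays $2$ and $4$.

Let $P_b$ be the path $s,u,u_b,t$. Both $(\alpha,P_0)$ and $(\alpha,P_1)$ are minimizers. The first is perfect, being supported by mistakes concentrated on the bypass to $u_1$. It is not proper, because player 1's cheapest mistake is the bypass to $u_0$. At $(\alpha,P_1)$ that mistake has loss $2$ and locks the only tie, so this profile is proper.

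## Cells of Minimizers

We now describe how to reach a minimizer that satisfies Theorem 1. Throughout this section the game is a matroid game or an acyclic network game, with regular delays.

A *face* of $S_i$ is the set of strategies that lexicographically minimize a list of linear functions, and we store it as that list. Linear functions can be optimized over a face by the greedy algorithm or by shortest paths. A face is the set of bases of a matroid in the first case, and the set of all $s$–$t$ paths of a subgraph in the second.

Given a product $G=G_1\times\dots\times G_n$, a resource is *free for $i$* if it is increasing and two strategies of $G_i$ differ on it. Let $F_i$ be the set of these resources.

**Definition 4.** A *cell* is a product of faces all of whose profiles are minimizers.

In any product of minimizers, the sets $F_i$ are pairwise disjoint. Indeed, a resource free for two players would take loads that differ by two, against Lemma 1(b).

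**Lemma 2.** *If the sets $F_i$ of a product $G$ are pairwise disjoint, then for all $x,y\in G$,*

$$\Phi(y)=\Phi(x)+\sum_k\big(c_k(y_k,x_{-k})-c_k(x)\big).$$

*Proof.* The contribution of a constant resource to $\Phi$ is linear in its load. That of an increasing resource depends, within $G$, on at most one player. So $\Phi(y)-\Phi(x)$ is the sum of the changes $\Phi(y_k,x_{-k})-\Phi(x)$. ∎

Applying the lemma to $\{q\}\times G_{-j}$ shows that, on a cell $G$, the loss of $(j,q)$ is a sum of affine functions of the individual strategies. We can therefore minimize and maximize it over $G$ in polynomial time. Its set of minimum points is again a cell.

**Definition 5.** A move $\tau$ is *active* on a cell $G$ if $\ell_\tau$ is not constant on $G$. If active moves exist, let

$$\lambda(G)=\min\{\ell_\tau(y):\ \tau\text{ active},\ y\in G\}.$$

An active move is *critical* if its minimum on $G$ is $\lambda(G)$. We write $G[\tau]$ for the cell on which $\ell_\tau$ attains its minimum over $G$.

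The next three lemmas deal with the ties that leave a first cell, those that leave a refined cell, and those that remain at the end.

**Lemma 3.** *One can compute in polynomial time a cell $G$ such that, at every $y\in G$, every tie $(i,p)$ with $p\notin G_i$ is locked.*

*Proof.* Take a minimizer $x$. For $i=1,\dots,n$, let $G_i$ consist of the best responses to $x_{-i}$ that agree with $x_i$ on $F_1\cup\dots\cup F_{i-1}$. This is a face: minimize the cost first and the number of disagreements second. The sets $F_i$ are disjoint, so $G$ is a cell by Lemma 2.

Let $\sigma=(i,p)$ be a tie at $y\in G$ with $p\notin G_i$. By (1), every move of another player with zero loss at $y$ has non-negative effect on $\sigma$. It suffices to find one with nonzero effect.

Suppose that all moves $(k,q)$ with $k\neq i$ and $q\in G_k$ have zero effect. By Lemma 2, $\{p\}\times G_{-i}$ consists of minimizers. In particular, $p$ is a best response to $x_{-i}$. Since $p\notin G_i$, it disagrees with $x_i$ on a resource of some $F_k$ with $k<i$. That resource is free for both $i$ and $k$ in the product of minimizers $\{p,x_i\}\times G_{-i}$, a contradiction. ∎

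**Lemma 4.** *Let $\tau$ be critical for $G$, and let $y\in G[\tau]$. Every tie $\sigma=(i,p)$ at $y$ with $p\in G_i\setminus G[\tau]_i$ is locked.*

*Proof.* The profile $y'=(p,y_{-i})$ lies in $G\setminus G[\tau]$, so $\ell_\tau(y')>\ell_\tau(y)=\lambda(G)$. Hence $\tau$ belongs to a player other than $i$, and its effect is positive by (1).

Let $\tau'$ be a move of a player other than $i$ with $\ell_{\tau'}(y)\le\lambda(G)$. If $\tau'$ is not active on $G$, its effect is zero. If it is active, then $\ell_{\tau'}(y')\ge\lambda(G)\ge\ell_{\tau'}(y)$, so its effect is non-negative. ∎

**Lemma 5.** *If no move is active on $G$, then at every $y\in G$, every tie $(i,p)$ with $p\in G_i$ is void.*

## Computation of Proper Equilibria

The lemmas above lead to Algorithm 1. We show that it is correct, implement its second step for matroids (Theorem 2) and for acyclic networks (Theorem 3), and then prove that acyclicity cannot be dropped unless P = NP (Theorem 4).

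> **Algorithm 1**
> 1. Compute the cell $G$ of Lemma 3.
> 2. While some move is active on $G$, find a critical move $\tau$ and replace $G$ by $G[\tau]$.
> 3. Return any profile of $G$.

**Lemma 6.** *Algorithm 1 stops after at most $n|E|$ rounds and returns an extended proper equilibrium.*

*Proof.* Each round lowers the affine dimension of some $G_i$, which bounds the number of rounds. The output $y$ lies in every cell produced. Let $(i,p)$ be a tie at $y$. If $p$ is outside $i$'s face in the first cell, the tie is locked by Lemma 3. If $p$ is removed in some round, the tie is locked by Lemma 4. Otherwise it is void by Lemma 5. Theorem 1 now applies. ∎

Each round optimizes the most urgent quantity that is not yet constant. The same pattern appears in the computation of the nucleolus (Maschler, Peleg, and Shapley 1979) and of doubly lexical orderings (Lubiw 1987).

To find a critical move, we may restrict attention to elementary moves. Fix $x\in G$ and suppose that $q-x_j=\sum_h(q^h-x_j)$ with all $q^h\in S_j$. For $y\in G$, the loss of $(j,q)$ is $c_j(q,y_{-j})-c_j(x_j,y_{-j})$, which is linear in $q-x_j$. Therefore

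$$\ell_{(j,q)}=\sum_h\ell_{(j,q^h)}\quad\text{on }G.\tag{3}$$

All terms are non-negative, so if $(j,q)$ is critical, then some $(j,q^h)$ is critical.

**Theorem 2.** *In a matroid game with regular delays, a pure extended proper equilibrium can be computed in polynomial time.*

*Proof.* For any two bases $B,B'$ there is a bijection $\varphi:B\setminus B'\to B'\setminus B$ such that each $B-e+\varphi(e)$ is a base (Brualdi 1969). By (3), if a critical move exists, then some single exchange from some $x_j$ is critical. There are at most $n|E|^2$ such exchanges. We minimize and maximize the loss of each over $G$, and choose an active one with the least minimum. Lemma 6 completes the proof. ∎

In a network there are exponentially many elementary moves, and each may meet many other players. What makes the search tractable is symmetry: if a mistake touches one player's options twice, that player can copy the part in between.

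**Theorem 3.** *In an acyclic network game with regular delays, a pure extended proper equilibrium can be computed in polynomial time.*

*Proof.* Fix a cell $G$ and a profile $x\in G$. We construct a polynomial list of moves that contains a critical move whenever one exists. Testing each listed move then implements step 2, and Lemma 6 gives the theorem.

**Blocks.** Let $H_k$ be the union of the paths of $G_k$. The vertices common to all these paths cut $H_k$ into segments. A segment with more than one edge is a *block* owned by $k$. A profile of $G$ is an independent choice of one path across each block.

Each edge of a block is used by some of its paths and avoided by others. If it is increasing, it is free for the owner and lies in no other block. If it is constant, then $\rho_e$ is affine with two zeros, so $\rho_e\equiv0$. Thus, on $G$, a term $\rho_e(y(e)\pm1)$ depends only on the block in which $e$ is free, and is constant if there is none. We say that a sum of such terms *depends on* a block if changing only the path in that block can change the sum.

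**Detours.** Let $G^j=\{y\in G:y_j=x_j\}$. A *detour* of $j$ is a nonempty path $D$ that shares no edge with $x_j$ and whose ends $a,b$ lie in $H_j$. We regard it as the move that follows $H_j$ from $s$ to $a$, then $D$, then $H_j$ from $b$ to $t$. For $y\in G^j$, its loss is

$$V(y)+W_D(y),\qquad V(y)=\sum_{e\in U}\rho_e(y(e)-1),\qquad W_D(y)=\sum_{e\in D}\rho_e(y(e)+1).\tag{4}$$

Here $U$ consists of the edges that lie on all paths of $G_j$ but neither precede $a$ nor follow $b$. Formula (4) follows from Lemma 1(c), since every edge outside $U\cup D$ has a load that it also has in some profile of $G$. Note that $V$ is determined by $j,a,b$.

Cutting a path at the vertices it shares with $x_j$ and applying (3), we see that if a critical move exists, then some detour is critical.

**Bridges.** A *bridge* of a block $K$ is a nonempty path with both ends in $K$ and no edge in $K$. By acyclicity, a bridge $B$ has no edge in the owner's graph $H_k$. It is therefore a detour of $k$ with $U=\emptyset$, and its loss is $W_B$ on all of $G$. We use the following fact.

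> (★) Let $R$ be a path with both ends in $K$ that shares no edge with $x_j$. If $W_R$, as a function on $G^j$, depends on a block $K'\ne K$, then $R$ contains an active bridge $B$ of $K$ with $W_B\le W_R$ on $G^j$.

To see this, cut $R$ at the vertices of $K$. This gives edges of $K$ and bridges of $K$. The former do not depend on $K'$, so one of the latter does. The inequality holds because all terms are non-negative.

**The list.** A *frame* consists of a player $j$, two vertices $a,b$ of $H_j$, and a block $K^\circ$ not owned by $j$. Within a frame, all functions are taken on $G^j$, and only blocks not owned by $j$ are considered. Choose $\bar x\in G^j$ minimizing $V$. For a path $r$ across a block, let $\bar x[r]$ be $\bar x$ with its path in that block replaced by $r$.

A *piece* of a block $K$ is a pair $(R,r)$. Here $R$ is a nonempty path between two vertices of $K$ that shares no edge with $x_j$, and $r$ is a path across $K$. If $K=K^\circ$, we also require $V+W_R$ to depend on $K^\circ$. The *price* of the piece is

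$$W_R(\bar x[r])+\big(V(\bar x[r])-V(\bar x)\big),$$

and both summands are non-negative. For each block and each pair of ends, we store a cheapest piece if there is one. Lemma 7 below does this in polynomial time.

A stored piece of $K$ is *clean* if $W_R$ depends on no other block. A clean piece has *color* $K$ if $W_R$ depends on $K$, and has no color otherwise. A *plain edge* is an edge outside $x_j$ that is free for no player other than $j$. It has no color, and its price is the constant $\rho_e(y(e)+1)$.

A *route* is a sequence of plain edges and clean pieces that leads from $a$ to $b$ and satisfies two conditions:

- (R1) Among its colored pieces, no two successive ones have the same color.
- (R2) If $V$ does not depend on $K^\circ$, some piece has color $K^\circ$.

Its price is $V(\bar x)$ plus the prices of its parts. A cheapest route is a shortest path in an acyclic graph whose states record the current vertex, the last color, and whether $K^\circ$ has appeared.

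For every frame, we list the detour traced by a cheapest route. We also list all bridges contained in that detour or in a stored piece. The list has polynomial size.

Suppose now that a critical move exists but none is listed, and put $\lambda=\lambda(G)$. Then (★) gives the following in every frame.

> (†) Let $R$ be a subpath of the listed detour or of a stored piece, with both ends in a block $K$. If $W_R$ depends on another block, then $W_R>\lambda$ everywhere on $G^j$.

**Some route has price at most $\lambda$.** Among all critical detours, take one with the fewest edges. Call it $D$, let $j$ be its player, and let $a,b$ be its ends. Its loss equals $\lambda$ at some $y^*\in G^j$, and depends on some block $K^\circ$ not owned by $j$. We work in this frame.

Scan $D$ from $a$. On meeting an edge that is not plain, let $K$ be the block in which it is free. Cut out the stretch $R$ from this edge to the last edge of $D$ that is free in $K$, and continue after it. This splits $D$ into plain edges and stretches, with at most one stretch per block.

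For a stretch $R$ of $K$, the function $W_R$ depends on no other block. Otherwise (★) would give an active bridge with loss at most $\lambda$ at $y^*$. That bridge would be a critical detour shorter than $D$, since it omits the first edge of $R$.

Consequently, if $K^\circ$ has a stretch $R$, then $V+W_R$ depends on $K^\circ$. If it has none, then $V$ depends on $K^\circ$. Pairing each stretch with the path of $y^*$ in its block therefore gives a piece.

The difference $V(y^*)-V(\bar x)$ is the sum, over all blocks, of the non-negative changes caused by each block alone. Hence $V(\bar x)$ plus the prices of these pieces and of the plain edges is at most $V(y^*)+W_D(y^*)=\lambda$.

Replace each piece by the stored one with the same block and ends. The total does not increase, so each stored piece used has price at most $\lambda$ and is clean by (†). The blocks are distinct, which gives (R1). If $V$ does not depend on $K^\circ$, a piece of $K^\circ$ is present. By the requirement on such pieces it has color $K^\circ$, which gives (R2).

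**No route has price at most $\lambda$ and is cheapest.** Consider the cheapest route chosen in that frame, and let $D'$ be its detour. By the previous step, its price is at most $\lambda$.

Suppose first that its colors are pairwise distinct. Obtain $y$ from $\bar x$ by using the path $r$ of each colored piece. All pieces are clean, so $V(y)+W_{D'}(y)$ is at most the price of the route. Moreover, $V+W_{D'}$ depends on $K^\circ$. This follows from the requirement on pieces of $K^\circ$ if that color appears, and from (R2) if it does not. So $D'$ is a listed critical move, a contradiction.

Suppose instead that a color repeats. Take two pieces of the same color $K$ with the fewest parts between them, and let $R$ be the portion of $D'$ between them. The colored pieces in $R$ have pairwise distinct colors other than $K$, and by (R1) there is at least one. So $R$ has both ends in $K$, and $W_R$ depends on another block. Using the paths $r$ of these pieces gives a profile with $W_R\le\lambda$. This contradicts (†).

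Hence the list contains a critical move. ∎

**Lemma 7.** *Given a frame, a block and two ends, one can find a cheapest piece, or decide that none exists, in polynomial time.*

With cycles, even deciding which mistakes are available is hard. A proper equilibrium has to reveal the answer.

**Theorem 4.** *Finding a pure proper equilibrium of a network game is NP-hard, even with two players and regular delays. The same holds for extended proper equilibria.*

*Proof.* Given a digraph $J$ with distinct vertices $s_1,t_1,s_2,t_2$, it is NP-complete to decide whether there are vertex-disjoint $s_1$–$t_1$ and $s_2$–$t_2$ paths (Fortune, Hopcroft, and Wyllie 1980). Add vertices $s,t,u,w,u_0,u_1,w_0,w_1$, and use the following edges, where $b\in\{0,1\}$.

| Edges | $(d(1),d(2))$ |
|---|---|
| $\alpha=(s,t)$, $\beta=(s,u)$, $\beta'=(w,t)$ | $(0,20)$ |
| $e_b=(u_b,w_b)$ | $(0,1)$ |
| $(u,u_b)$, $(w_b,w)$, $(t_1,u_0)$, $(w_0,s_2)$, edges of $J$ | $(0,0)$ |
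| $(s,s_1)$, $(t_2,t)$ | $(2,2)$ |
| $(s,u_1)$, $(w_1,t)$ | $(5,5)$ |

Let $P_b$ be the path $s,u,u_b,w_b,w,t$. Every simple path other than $\alpha,P_0,P_1$ costs at least $2$.

**Pure Nash equilibria.** If nobody uses $\alpha$, some player has positive cost, since $P_0$ and $P_1$ both contain $\beta$. That player gains by moving to $\alpha$. If both use $\alpha$, either gains by moving to $P_0$. Up to exchanging the players, the pure Nash equilibria are thus $(\alpha,P_0)$ and $(\alpha,P_1)$. Both are minimizers.

**The mistakes of player 1.** No simple path contains both $e_0$ and $e_1$. Against either $P_b$, a path through $\beta$ or $\beta'$ costs at least $20$. Among the other paths, exactly one contains $e_1$, and it costs $10$ or $11$. Those containing $e_0$ cost $4$ or $5$, and they correspond to the pairs of disjoint paths in $J$.

Let $b^*=0$ if such a pair exists, and $b^*=1$ otherwise. Against either $P_b$, the cheapest path through $e_{b^*}$ is strictly cheaper than every path through $e_{1-b^*}$.

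**The choice of player 2.** Consider an $\epsilon$-proper profile close to $(\alpha,P_0)$ or $(\alpha,P_1)$, with $\epsilon$ small. Player 1 uses $e_{b^*}$ with larger probability than $e_{1-b^*}$. So $P_{b^*}$ is strictly worse than $P_{1-b^*}$ for player 2, and has probability at most $\epsilon$. Thus $(\alpha,P_{b^*})$ is not proper.

At $(\alpha,P_{1-b^*})$, the only tie is the move to $P_{b^*}$, and the cheapest path through $e_{b^*}$ locks it. This profile is extended proper by Theorem 1. Hence a solution exists, and every solution reveals $b^*$. ∎

## Conclusion and Future Work

For regular delays, we have determined the complexity of pure proper equilibria in matroid games and symmetric network games. The problem is in FP for matroids and for acyclic networks, and NP-hard for general networks. The algorithms return a global minimizer of the potential that is also an extended proper equilibrium. They never represent a perturbation, because it suffices to lock each tie with a single mistake.

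Our algorithms do not cover games with three or more players in which a delay is flat on part of its range and rises elsewhere. There a tie may be broken only by several simultaneous mistakes, so Lemma 5 fails. We leave that case open for matroids and acyclic networks.

## Appendix: Omitted Proofs

**Proof of Lemma 1.** *Networks.* Following Fabrikant, Papadimitriou, and Talwar (2004), replace each edge $e$ by $n$ unit-capacity copies with costs $d_e(1),\dots,d_e(n)$. Compute an integral minimum-cost flow of value $n$. We may assume that it uses the first $g_e$ copies of each $e$. It decomposes into $n$ paths, which form a minimizer. This proves (a).

Duality gives vertex potentials $\mu$ such that, for $e=(u,v)$, the reduced cost $d'_e(k)=d_e(k)+\mu(u)-\mu(v)$ is non-positive for $k\le g_e$ and non-negative for $k>g_e$. Put

$$\rho_e(k)=\sum_{h\le k}d'_e(h)-\sum_{h\le g_e}d'_e(h)\ \ge0 .$$

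The potentials contribute the same amount to every flow of value $n$, which proves (c). If $e$ is increasing, $\rho_e$ is strictly convex and non-negative, so its zeros differ by at most one. Every $\rho_e$ vanishes at the load of a minimizer, which proves (b).

*Matroids.* Give each triple $(i,e,k)$ the weight $d_e(k)$. One matroid on the triples is the direct sum of the players' matroids, with the triples $(i,e,\cdot)$ as parallel copies of $e$. A second allows each pair $(e,k)$ at most once. Take a minimum-weight common independent set whose size is the sum of the players' ranks. It gives a minimizer, and it can be found in polynomial time (Schrijver 2003, Ch. 41). This proves (a).

The load vectors form a sum of base families, so they have the exchange property of M-convex sets (Murota 2003, Ch. 4). That is, if $g,g'$ are load vectors with $g_e>g'_e$, there is $f$ with $g_f<g'_f$ such that $g-\mathbf 1_e+\mathbf 1_f$ and $g'+\mathbf 1_e-\mathbf 1_f$ are load vectors. This exchange changes the sum of the two potentials by

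$$\big(d_e(g'_e+1)-d_e(g_e)\big)+\big(d_f(g_f+1)-d_f(g'_f)\big).$$

The change is negative if $e$ is increasing and $g_e\ge g'_e+2$. This proves (b). ∎

**Proof of Lemma 5.** No move is active, so by (1) every move has zero effect on every tie $(i,p)$ with $p\in G_i$. We show that each resource on which $p$ and $y_i$ differ has a delay for $i$ that does not depend on the other players' choices. The cost difference between $p$ and $y_i$ is then constant, and it is zero at $y$.

*Networks.* Let $\sigma=(i,p)$ and take $j\ne i$. Both $p$ and $y_i$ are strategies of $j$. By (2),

$$0=m_y(\sigma,(j,p))-m_y(\sigma,(j,y_i))=\sum_e(p_e-y_{i,e})^2\Delta_e .$$

Hence $p$ and $y_i$ differ only on constant resources.

*Matroids.* Apply Brualdi's theorem to the matroid whose bases are $G_i$. Each resource $e$ on which $p$ and $y_i$ differ is exchanged with some $f$ in a single exchange $\sigma'$ from $y_i$ within $G_i$.

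Suppose $e$ is increasing and is neither a loop nor a coloop for some $j\ne i$. Then some single exchange $\tau$ from $y_j$ swaps $e$ with a resource $f'$. By (2), $|m_y(\sigma',\tau)|$ equals $\Delta_e+\Delta_f$ if $f'=f$, and $\Delta_e$ otherwise. Both are positive, a contradiction. So either $e$ is constant, or every other player always uses it or never does. ∎

**Proof of Lemma 7.** The price of $(R,r)$ is a constant plus a sum over the edges of $R\cup r$. The term of an edge depends only on which of the two paths contain it.

We use the two-pointer construction for acyclic graphs (Perl and Shiloach 1978; Fortune, Hopcroft, and Wyllie 1980). A state records the current vertices of $R$ and $r$. Among the unfinished paths, the one that is earlier in a topological order advances by one edge. If both are at the same vertex, both advance. Common edges are then traversed simultaneously. Thus the pairs $(R,r)$ correspond to the paths of a polynomial-size acyclic graph, and the price is additive along them. For $K\ne K^\circ$, a shortest path gives the answer.

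For $K=K^\circ$, choose paths $r_0,\dots,r_\nu$ across $K$, with $\nu\le|E|$, that affinely span all such paths. They can be found greedily, since a path outside a given affine subspace is obtained by minimizing and maximizing the linear functions that define it.

The function $f_R(r)=(V+W_R)(\bar x[r])$ is affine in $r$. So it is non-constant exactly when the vector $\big(f_R(r_h)-f_R(r_0)\big)_h$ is nonzero. This vector is a fixed vector plus a sum of vector labels over the edges of $R$. We therefore need a shortest path, in an acyclic graph, whose label sum avoids one given value.

This is solved by a standard dynamic program. At each state, keep a cheapest path to it, and a cheapest one among those whose label sum differs from the first. For any forbidden value, if some path to the state avoids it, then one of these two is a cheapest such path. Hence the two entries at a state can be computed from the entries at its predecessors. ∎
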